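\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Vint}{{}^{\mathrm{Vol}}\!\!\int}
\newcommand{\BCint}{{}^{\mathrm{BC}}\!\!\int}
\newcommand{\tint}{{}^{t}\!\!\int}
\newcommand{\defi}[1]{\textbf{#1}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dv}{div}

\title[Vologodsky Integration and Abel's Theorem]{Comparing Vologodsky and Berkovich--Coleman Integrals by Abel's Theorem}
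\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a curve over a $p$-adic field, the Vologodsky and Berkovich--Coleman integrals of a meromorphic form differ by a sum of periods weighted by tropical integrals. Kaya deduced this formula from a theorem of Besser and Zerbes, which in turn rests on reciprocity laws for the double index. We give a short direct proof. It uses only the formal properties of the two integrals, the slope formula, and the compactness of the group of rational points of the Jacobian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Coleman's $p$-adic line integral \cite{Col85} extends to curves of bad reduction in two ways. The Vologodsky integral \cite{Colm98,Vol03} depends only on its endpoints, and it is the one that appears in $p$-adic heights. The Berkovich--Coleman integral \cite{CdS88,Ber07} can be computed piece by piece, but it depends on a path in the analytified curve. Kaya's algorithm for Vologodsky integration on hyperelliptic curves is built on the formula
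\begin{equation}\label{formula}
\Vint_x^y\omega=\BCint_\gamma\omega-\sum_{i=1}^h\left(\BCint_{\gamma_i}\omega\right)\left(\tint_{\tau(\gamma)}\eta_i\right),
\end{equation}
which holds for every meromorphic form $\omega$ on every smooth proper curve \cite[Section~3]{Kay20}. Here $\tau$ is the retraction onto a skeleton, the loops $\gamma_i$ give a basis of its homology, and the $\eta_i$ are the dual tropical $1$-forms.

For holomorphic $\omega$, the formula is due to Katz and Kaya \cite[Theorem~3.16]{KK20}, who use the uniformization of the Jacobian through \cite{KRZB16,BR15}. Kaya obtains the general case by translating the theorem of Besser and Zerbes \cite[Theorem~1.1]{BZ17}. The proof of that theorem uses Besser's double index and three results about it: a reciprocity law for Vologodsky primitives \cite[Section~3]{Bes05}, a reciprocity law for Coleman primitives on wide open spaces \cite[Corollary~4.11]{Bes00}, and a formula that assembles indices over a semistable covering \cite[Section~4]{Bes17}. More recently, Katz and Litt \cite[Corollary~13.3.2]{KL22} derived a formula of the same shape from a much more general comparison of iterated integrals, by studying Frobenius and monodromy on the log rigid fundamental group.

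In this note we prove \eqref{formula} without any of these results (Theorem~\ref{mainthm}). Let $\delta(y)$ be the difference of the two sides, and extend $\delta$ linearly to divisors. The argument has three steps:
\begin{enumerate}
    \item Given a function $f\colon X\to\PP^1$, we join its poles to its zeros by a Galois orbit of paths. Summed over this orbit, both $p$-adic integrals of $\omega$ become the same elementary integral on $\PP^1$.
    \item Summed over the same orbit, the tropical integrals vanish. Hence $\delta$ is zero on principal divisors.
    \item The function $\delta$ is zero near $x$. By compactness, a multiple of $(y)-(x)$ is linearly equivalent to a divisor supported near $x$. Hence $\delta(y)=0$.
\end{enumerate}
We never cover the curve by wide open spaces, compute a residue along an annulus, or examine a primitive at a pole. Forms of the first, second and third kind are treated together, and the constructions of the two integrals play no role.

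\subsection{Relation to Earlier Work}
The closest argument is that of \cite{BZ17}. The reduction to principal divisors in Step~(3) appears there, and earlier in Besser's comparison of the Coleman and Colmez integrals in good reduction \cite[Section~3]{Bes05}. Taking the trace down to $\PP^1$ is the classical proof of Abel's theorem; Besser uses it, with a Galois cover, to prove the first of the two reciprocity laws above. Lemma~\ref{tropabel} is also known. It combines the slope formula with the easy half of the tropical Abel theorem (see \cite{MZ08,BR15}), and the same summation by parts occurs in \cite{BZ17}. What we add is the observation that the trace argument can be run on \emph{paths}. It then covers the Berkovich--Coleman integral as well and, by a connectedness argument, the tropical one. This is what makes the double index unnecessary.

\subsection{Outline}
Section~2 collects the facts about curves that we need, and Section~3 recalls the three integrals. The comparison formula is stated and proved in Section~4. Section~5 illustrates it on a Tate curve.

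\section{Preliminaries}

Let $p$ be a prime, and let $v$ be the valuation on $\Cp$ with $v(p)=1$. Let $K\subset\Cp$ be a finite extension of $\Q_p$, with algebraic closure $\Kbar\subset\Cp$. We fix a smooth, proper, geometrically connected curve $X$ over $K$. After enlarging $K$ if necessary, we also fix a semistable model of $X$.

\subsection{Analytic Curves}
Our references are \cite[Chapters~3 and~4]{Ber90} and \cite{BPR13}. For a smooth, geometrically connected curve $Z$ over a subfield of $\Cp$, we write $Z^\an$ for the Berkovich analytification of $Z_{\Cp}$. This space is path-connected, and $Z(\Cp)$ is dense in it.

The model of $X$ determines a \defi{skeleton} $\Gamma\subset X^\an$ and a retraction $\tau\colon X^\an\to\Gamma$. The skeleton is the dual graph of the geometric special fiber. The edge $e$ attached to a node $T_1T_2=\varpi$ has length $\ell(e)=v(\varpi)\in\Q_{>0}$, and points of $X(\Cp)$ retract to points at rational distance from the vertices. We write $i(e)$ and $t(e)$ for the initial and terminal vertices of an oriented edge, and $\sum_e$ for a sum containing each edge once, with an arbitrary orientation.

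The complement of $\Gamma$ contains $X(\Cp)$ and is a disjoint union of open discs, on each of which $\tau$ is constant. Sliding each point along the arc that joins it to $\Gamma$ deforms the identity into $\tau$. Such an arc meets $X(\Cp)$ at most in its starting point. Therefore $\tau\colon U^\an\to\Gamma$ is a homotopy equivalence for every non-empty Zariski open $U\subset X$.

The lengths are tied to rational functions by the \defi{slope formula} \cite[Theorem~5.15]{BPR13}, which we use in the following form (compare \cite[Section~1]{BR15}).

\begin{thm}\label{slope}
Let $u\in\Cp(X)^\times$, and let $\phi\colon\Gamma\to\R$ be the restriction of $-v(u)$. After a finite subdivision of $\Gamma$, the function $\phi$ is affine on each edge $e$, with slope $s_e\in\Z$, and
\[\tau_*(\dv u)=\sum_e s_e\big((i(e))-(t(e))\big).\]
\end{thm}

\subsection{Divisors}
The following lemma is where the local compactness of $K$ enters.

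\begin{lem}\label{compact}
Let $x,y\in X(K)$, and let $B$ be an open neighborhood of $x$ in $X(K)$. Then there are an integer $n\geq1$, a divisor $D$ supported in $B$, and a function $f\in\Kbar(X)^\times$ such that
\[n\big((y)-(x)\big)=D+\dv f.\]
\end{lem}

\begin{proof}
Let $g$ be the genus of $X$ and $J$ its Jacobian. Let $H\subset J(K)$ be the subgroup generated by the classes of $(z)-(x)$ for $z\in B$. The morphism
\[X^g\to J,\qquad (z_1,\dots,z_g)\mapsto\textstyle\sum_j\big[(z_j)-(x)\big]\]
is surjective, hence \'etale on a dense Zariski open set. Since $B$ is infinite, $B^g$ meets this set. By the inverse function theorem, $H$ contains a non-empty open subset of $J(K)$. So $H$ is an open subgroup of a compact group, and we may take $n$ to be its index.
\end{proof}

\section{$p$-adic Integration Theories}

Fix any branch $\Log\colon\Cp^\times\to\Cp$ of the logarithm. We list the properties of the two $p$-adic integrals only for curves, and we use no others.

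\subsection{Vologodsky Integration}
The following is contained in \cite[Th\'eor\`eme~1]{Colm98} and \cite[Theorem~B]{Vol03}. For property (V5), see also \cite[Theorem~2.1(8)]{Bes05}.

\begin{thm}
Let $Z$ be a smooth, geometrically connected curve over a finite extension $L\subset\Cp$ of $\Q_p$. For regular $1$-forms $\omega$ on $Z$ and points $x,y\in Z(L)$, the \defi{Vologodsky integral} $\Vint_x^y\omega\in\Cp$ has the following properties:
\begin{enumerate}[\upshape(V1)]
    \item It is linear in $\omega$, and $\Vint_x^y\omega+\Vint_y^z\omega=\Vint_x^z\omega$.
    \item For a morphism $\rho$ of such curves, $\Vint_x^y\rho^*\omega=\Vint_{\rho(x)}^{\rho(y)}\omega$.
    \item For $R\in\mathcal{O}(Z)$ and $u\in\mathcal{O}(Z)^\times$, the integrals of $dR$ and $du/u$ are $R(y)-R(x)$ and $\Log(u(y)/u(x))$.
    \item The function $z\mapsto\Vint_x^z\omega$ is locally analytic on $Z(L)$, with differential $\omega$.
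    \item It is unchanged when $L$ is replaced by a finite extension.
\end{enumerate}
\end{thm}

By (V5), the integral is defined for curves, forms and points over $\Kbar$, and (V1)--(V3) hold there.

\subsection{Berkovich--Coleman Integration}
The following is contained in \cite[Theorem~9.1.1]{Ber07}.

\begin{thm}
Let $Z$ be a smooth $\Cp$-analytic curve. For analytic $1$-forms $\omega$ on $Z$ and paths $\gamma\colon[0,1]\to Z$ from $x\in Z(\Cp)$ to $y\in Z(\Cp)$, the \defi{Berkovich--Coleman integral} $\BCint_\gamma\omega\in\Cp$ has the following properties:
\begin{enumerate}[\upshape(B1)]
    \item It is linear in $\omega$, additive under concatenation of paths, and invariant under homotopies that fix the endpoints.
    \item For a morphism $\rho$ of such curves, $\BCint_\gamma\rho^*\omega=\BCint_{\rho\circ\gamma}\omega$.
    \item For $R\in\mathcal{O}(Z)$ and $u\in\mathcal{O}(Z)^\times$, the integrals of $dR$ and $du/u$ are $R(y)-R(x)$ and $\Log(u(y)/u(x))$.
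\end{enumerate}
\end{thm}

\subsection{Tropical Integration}
A \defi{tropical $1$-form} is a function $\eta$ on the oriented edges of $\Gamma$ that changes sign with the orientation, and whose values on the edges leaving any given vertex add up to zero. Let $\Omega^1_\trop(\Gamma;\Q)$ be the space of those with rational values. Such a form has a continuous real primitive on the universal cover of $\Gamma$, with slope $\eta(e)$ above $e$. The \defi{tropical integral} $\tint_\gamma\eta$ along a path in $\Gamma$ is the change of this primitive along a lift of the path. It is additive, homotopy invariant, and unaffected by subdivision. If the ends of the path lie in $\tau(X(\Cp))$, the integral is a rational number, which we may regard as an element of $\Cp$.

The map $\eta\mapsto\sum_e\eta(e)e$ is an isomorphism $\Omega^1_\trop(\Gamma;\Q)\to H_1(\Gamma;\Q)$, and the integral of a non-zero $\eta$ over its image is $\sum_e\ell(e)\eta(e)^2>0$. So integration is a perfect pairing between these two spaces. In particular, if the classes of some loops form a basis of $H_1(\Gamma;\Cp)$, then there is a unique dual basis of $\Cp$-valued tropical $1$-forms, and it lies in $\Omega^1_\trop(\Gamma;\Q)$.

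\begin{lem}\label{tropabel}
Let $\xi_0\in\Gamma$, and suppose that the integrals of $\eta\in\Omega^1_\trop(\Gamma;\Q)$ over all loops are integers. Then the continuous map
\[A\colon X^\an\to\R/\Z,\qquad z\mapsto\tint_{\xi_0}^{\tau(z)}\eta,\]
extended linearly to divisors, satisfies $A(\dv u)=0$ for all $u\in\Cp(X)^\times$.
\end{lem}

\begin{proof}
In the notation of Theorem~\ref{slope}, the class $-A(\dv u)$ is represented by
\[\sum_e s_e\,\ell(e)\,\eta(e)=\sum_e\eta(e)\big(\phi(t(e))-\phi(i(e))\big).\]
On the right, the coefficient of $\phi(\xi)$ is minus the sum of $\eta$ over the edges leaving the vertex $\xi$, which is zero.
\end{proof}

\section{Comparison of the Integrals}

Let $\omega$ be a meromorphic $1$-form on $X$, and let $U\subset X$ be the complement of its poles. Choose loops $\gamma_1,\dots,\gamma_h$ in $U^\an$, based at $\Cp$-points, such that the classes $C_i$ of the $\tau(\gamma_i)$ form a basis of $H_1(\Gamma;\Cp)$. Let $\eta_1,\dots,\eta_h$ be the dual basis of tropical $1$-forms.

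\begin{thm}[{\cite[Section~3]{Kay20}}]\label{mainthm}
For all $x,y\in U(K)$ and every path $\gamma$ in $U^\an$ from $x$ to $y$,
\[\Vint_x^y\omega=\BCint_\gamma\omega-\sum_{i=1}^h\left(\BCint_{\gamma_i}\omega\right)\left(\tint_{\tau(\gamma)}\eta_i\right).\]
\end{thm}

Two remarks on conventions precede the proof.

\begin{rem}
The endpoints must avoid the poles of $\omega$ for the integrals to be defined. It costs nothing to ask the same of the paths, because $U^\an\hookrightarrow X^\an$ is a homotopy equivalence.
\end{rem}

\begin{rem}\label{lengths}
In \cite{Kay20} every edge has length $1$, which corresponds to the regular models of \cite{BZ17}. For a regular model all $\ell(e)$ are equal, and a common rescaling of the lengths does not change the numbers $\tint_{\tau(\gamma)}\eta_i$. So the two conventions agree. Keeping the lengths lets us use any semistable model.
\end{rem}

\subsection{Principal Divisors}
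The next proposition is Abel's theorem for the three integrals at once.

\begin{prop}\label{abel}
Let $f\in\Kbar(X)^\times$ have divisor supported in $U$. Then there are an integer $m\geq1$ and finitely many paths $\lambda_\sigma$ in $U^\an$, from $a_\sigma\in U(\Kbar)$ to $b_\sigma\in U(\Kbar)$, such that
\begin{enumerate}[\upshape(a)]
    \item $\sum_\sigma\big((b_\sigma)-(a_\sigma)\big)=m\dv f$;
    \item $\sum_\sigma\Vint_{a_\sigma}^{b_\sigma}\omega=\sum_\sigma\BCint_{\lambda_\sigma}\omega$;
    \item $\sum_\sigma\tint_{\tau(\lambda_\sigma)}\eta=0$ for every $\eta\in\Omega^1_\trop(\Gamma;\Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
We work over $\Kbar$. If $f$ is constant, take no paths. Otherwise, choose a finite map $\pi\colon Y\to X$ of smooth proper connected curves such that $\psi=f\circ\pi\colon Y\to\PP^1$ is Galois. Let $G$ be its group and put $m=\deg\pi$. Set
\[W=\PP^1\setminus f(X\setminus U),\qquad V=\psi^{-1}(W).\]
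Then $0,\infty\in W$, the curve $V$ is stable under $G$, and $\pi(V)\subset U$. Pick $a,b\in V(\Kbar)$ with $\psi(a)=\infty$ and $\psi(b)=0$, and any path $\lambda$ in $V^\an$ from $a$ to $b$. We take
\[\lambda_\sigma=\pi\circ\sigma\circ\lambda,\qquad\sigma\in G.\]

(a) For $z\in Y(\Cp)$, the divisor $\sum_\sigma(\sigma z)$ is the fiber of $\psi$ over $\psi(z)$. Applying $\pi_*$ gives
\begin{equation}\label{fiber}
\sum_\sigma(\pi\sigma z)=m\,f^*(\psi(z)).
\end{equation}
Now subtract the case $z=a$ from the case $z=b$.

(b) The form $\sum_\sigma(\pi\sigma)^*\omega$ is $G$-invariant, so it equals $\psi^*\alpha$ for a meromorphic form $\alpha$ on $\PP^1$. It is regular on $V$, and poles pull back to poles, so $\alpha$ is regular on $W$. By linearity, (V2) and (B2),
\[\sum_\sigma\Vint_{a_\sigma}^{b_\sigma}\omega=\Vint_a^b\psi^*\alpha=\Vint_\infty^0\alpha,
\qquad
\sum_\sigma\BCint_{\lambda_\sigma}\omega=\BCint_\lambda\psi^*\alpha=\BCint_{\psi\circ\lambda}\alpha.\]
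If $W=\PP^1$, then $\alpha=0$. Otherwise, partial fractions in a coordinate whose pole lies outside $W$ give
\[\alpha=dR+\sum_jc_j\frac{du_j}{u_j},\qquad R\in\mathcal{O}(W),\quad u_j\in\mathcal{O}(W)^\times,\quad c_j\in\Kbar.\]
The two integrals of $\alpha$ therefore agree, by (V3) and (B3).

(c) After multiplying $\eta$ by a positive integer, we may form the map $A$ of Lemma~\ref{tropabel}. The divisors \eqref{fiber} are all linearly equivalent, so the continuous map
\[A'=\sum_\sigma A\circ\pi\circ\sigma\colon Y^\an\to\R/\Z\]
is constant on $Y(\Cp)$. By density, it is constant. Now consider the continuous function
\[[0,1]\to\R,\qquad s\mapsto\sum_\sigma\tint_{\tau(\lambda_\sigma|_{[0,s]})}\eta.\]
Modulo $\Z$ it equals $A'(\lambda(s))-A'(\lambda(0))=0$, so its values are integers. It vanishes at $s=0$, and hence at $s=1$.
\end{proof}

\subsection{The Comparison Formula}
It remains to pass from principal divisors to $(y)-(x)$.

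\begin{proof}[Proof of Theorem~\ref{mainthm}]
For any path $\gamma$ in $U^\an$ with ends in $U(\Cp)$, let $I(\gamma)$ denote the right-hand side of the formula. It is additive and homotopy invariant, so on loops it induces a homomorphism
\[H_1(\Gamma;\Z)=H_1(U^\an;\Z)\to\Cp.\]
By duality, $I(\gamma_j)=0$ for each $j$. The $C_j$ generate a subgroup of finite index, so this homomorphism is zero. Thus $I(\gamma)$ depends only on the ends of $\gamma$, and we write it as $I(\gamma(0),\gamma(1))$. Define
\[\delta(z)=\Vint_x^z\omega-I(x,z),\qquad z\in U(\Kbar),\]
and extend $\delta$ linearly to divisors. We must show that $\delta(y)=0$.

First, $\delta$ vanishes on principal divisors supported in $U$. Indeed, Proposition~\ref{abel} gives
\[m\,\delta(\dv f)=\sum_\sigma\left(\Vint_{a_\sigma}^{b_\sigma}\omega-\BCint_{\lambda_\sigma}\omega\right)+\sum_{i=1}^h\left(\BCint_{\gamma_i}\omega\right)\sum_\sigma\tint_{\tau(\lambda_\sigma)}\eta_i=0.\]

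Second, $\delta$ vanishes on an open neighborhood $B$ of $x$ in $U(K)$. Indeed, on a small open disc about $x$ in $U^\an$, the map $\tau$ is constant and $\omega=dR$ for a convergent power series $R$ with $R(x)=0$. Using a path in this disc, we get $I(x,z)=R(z)$ from (B2) and (B3). By (V4), we also have $\Vint_x^z\omega=R(z)$ for all $z\in U(K)$ close enough to $x$.

Finally, write $n((y)-(x))=D+\dv f$ with $D$ supported in $B$, as in Lemma~\ref{compact}. This equation shows that $\dv f$ is supported in $U$. Hence
\[n\,\delta(y)=n\,\delta(x)+\delta(D)+\delta(\dv f)=0.\qedhere\]
\end{proof}

\begin{rem}
The theorem of Besser and Zerbes follows. Suppose that the model is regular, and that the components of its special fiber are smooth and meet pairwise at most once. Put $\eta=\sum_i\big(\BCint_{\gamma_i}\omega\big)\eta_i$. For $z\in U(\Kbar)$ retracting into the open star of a vertex $\xi$, set
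\[F_\xi(z)=\Vint_x^z\omega+\tint_\xi^{\tau(z)}\eta,\]
where the tropical integral is taken inside the star. By Theorem~\ref{mainthm}, applied over finite extensions of $K$, the function $F_\xi$ is a Coleman primitive of $\omega$. It agrees with the Vologodsky primitive at $K$-points, since these retract to vertices. Its jumps $F_{t(e)}-F_{i(e)}=-\ell(e)\eta(e)$ form a tropical $1$-form, since all lengths are equal. This is \cite[Theorem~1.1]{BZ17}.
\end{rem}

\section{An Example}

Let $X$ be the Tate curve with parameter $q\in K^\times$, where $v(q)>0$. Then $X(\Cp)=\Cp^\times/q^\Z$, the skeleton is the circle $\R/v(q)\Z$, and $\tau$ is induced by $v$. Let $u$ be a non-zero meromorphic function on $\mathbb{G}_m^\an$, defined over $K$, with $u(qz)=c\,u(z)$ for a constant $c$. Then $\omega=du/u$ descends to $X$. Take $\gamma_1$ to be the image of a path from a point $z_0$ to $qz_0$ that avoids the zeros and poles of $u$. The period of $\omega$ along $\gamma_1$ is $\Log c$, and $\eta_1$ takes the value $1/v(q)$ on each positively oriented edge. For $x,y\in K^\times$ that are neither zeros nor poles of $u$, Theorem~\ref{mainthm} reads
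\[\Vint_x^y\omega=\Log\frac{u(y)}{u(x)}-\frac{v(y/x)}{v(q)}\Log c.\]

For instance, let $\theta(z)=(1-z)\prod_{k\geq1}(1-q^kz)(1-q^k/z)$. The choice $u(z)=\theta(z/a)/\theta(z/b)$, with $a,b\in K^\times$, has $c=a/b$ and gives a form of the third kind with residue divisor $(a)-(b)$.

The choice $u(z)=z$ has $c=q$ and recovers the logarithm of the Tate curve, as in \cite[Section~3]{BZ17}. If $x=1$ and $y^3=q$, the tropical integral is $1/3$ and the Vologodsky integral vanishes, as it must at a torsion point. Now consider the model whose vertices are $\tau(x)$ and $\tau(y)$. Giving both of its edges length $1$ would produce $1/2$ in place of $1/3$, and so a wrong value whenever $\Log q\neq0$. The lengths in Remark~\ref{lengths} are therefore needed for models that are not regular.

\begin{thebibliography}{KRZB16}

\bibitem[BPR13]{BPR13} M.~Baker, S.~Payne, and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Tropical and non-Archimedean geometry, Contemp. Math., vol.~605, Amer. Math. Soc., 2013, pp.~93--121.

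\bibitem[BR15]{BR15} M.~Baker and J.~Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. (2015), no.~16, 7436--7472.

\bibitem[Ber90]{Ber90} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr., vol.~33, Amer. Math. Soc., 1990.

\bibitem[Ber07]{Ber07} V.~G. Berkovich, \emph{Integration of one-forms on $p$-adic analytic spaces}, Ann. of Math. Stud., vol.~162, Princeton Univ. Press, 2007.

\bibitem[Bes00]{Bes00} A.~Besser, \emph{Syntomic regulators and $p$-adic integration II: $K_2$ of curves}, Israel J. Math. \textbf{120} (2000), 335--359.

\bibitem[Bes05]{Bes05} A.~Besser, \emph{$p$-adic Arakelov theory}, J. Number Theory \textbf{111} (2005), 318--371.

\bibitem[Bes17]{Bes17} A.~Besser, \emph{$p$-adic heights and Vologodsky integration}, arXiv:1711.06957.

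\bibitem[BZ17]{BZ17} A.~Besser and S.~L. Zerbes, \emph{Vologodsky integration on curves with semi-stable reduction}, arXiv:1711.06950.

\bibitem[Col85]{Col85} R.~F. Coleman, \emph{Torsion points on curves and $p$-adic abelian integrals}, Ann. of Math. \textbf{121} (1985), 111--168.

\bibitem[CdS88]{CdS88} R.~F. Coleman and E.~de~Shalit, \emph{$p$-adic regulators on curves and special values of $p$-adic $L$-functions}, Invent. Math. \textbf{93} (1988), 239--266.

\bibitem[Colm98]{Colm98} P.~Colmez, \emph{Int\'egration sur les vari\'et\'es $p$-adiques}, Ast\'erisque \textbf{248} (1998).

\bibitem[KK20]{KK20} E.~Katz and E.~Kaya, \emph{$p$-adic integration on bad reduction hyperelliptic curves}, arXiv:2003.03400.

\bibitem[KL22]{KL22} E.~Katz and D.~Litt, \emph{$p$-adic iterated integration on semistable curves}, arXiv:2202.05340.

\bibitem[KRZB16]{KRZB16} E.~Katz, J.~Rabinoff, and D.~Zureick-Brown, \emph{Uniform bounds for the number of rational points on curves of small Mordell--Weil rank}, Duke Math. J. \textbf{165} (2016), 3189--3240.

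\bibitem[Kay20]{Kay20} E.~Kaya, \emph{Explicit Vologodsky integration for hyperelliptic curves}, arXiv:2008.03774.

\bibitem[MZ08]{MZ08} G.~Mikhalkin and I.~Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, Curves and abelian varieties, Contemp. Math., vol.~465, Amer. Math. Soc., 2008, pp.~203--230.

\bibitem[Vol03]{Vol03} V.~Vologodsky, \emph{Hodge structure on the fundamental group and its application to $p$-adic integration}, Mosc. Math. J. \textbf{3} (2003), 205--247.

\end{thebibliography}

\end{document}
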